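# A short proof of the generalized Hopfian property for Seifert manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reid, Wang and Zhou proved that a $\pi_1$-surjective map between closed orientable aspherical Seifert manifolds of equal rank, with orientable bases, has non-zero degree. We give an elementary proof. The Euler number reduces the rank computations to linear algebra, and the remaining topology is one lemma about arcs on surfaces.

## Section 1. Introduction and two examples.

Let $f:M\to M'$ be a map between closed orientable aspherical 3-manifolds. Call $f$ *$\pi_1$-surjective* if $f_*$ is onto, and call the least number of generators of $\pi_1(M)$ the *rank* of $M$. A $\pi_1$-surjective map cannot raise the rank. It can have degree zero, and for Seifert manifolds this happens in two ways: the degree may vanish on the fiber or on the base.

**Example 1.1** (compare [RWZ, Example 1.3]). Let $M$ be the circle bundle of Euler number 1 over the surface of genus 2. An epimorphism $\pi_1(M)\to\mathbb Z^4\to\mathbb Z^3$ is induced by a map $M\to T^3$ that factors through the surface, and so has degree zero. The rank falls from 4 to 3. $\square$

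**Example 1.2.** In the notation of Section 2, let $M$ have genus 0 and pairs $(3,1),(3,-1),(4,1),(4,-1)$. Let $M'$ have genus 0 and pairs $(3,1),(4,1),(5,1)$. Sending $x_1,x_2,x_3,x_4,h$ to $x_1',x_1'^{-1},x_2',x_2'^{-1},h'$ defines an epimorphism. It is induced by a map that misses the third singular fiber, and so has degree zero. The rank falls from 3 to 2. $\square$

Reid, Wang and Zhou asked whether the rank must always fall [RWZ, Question 1.5]. For hyperbolic manifolds it need not; see [ORS, §8]. For Seifert manifolds with orientable bases they proved that it must [RWZ, Theorem 2.1], and this is the theorem reproved here. We do not treat the variants for which [RWZ, Remark 2.4] refers to a thesis of Huang.

The proof in [RWZ] rests on five results:

- the computation of the ranks of Seifert manifolds [BZ];
- the computation of the ranks of Fuchsian groups [ZVC];
- Hass's simple loop theorem, proved with minimal surfaces [H];
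- Rong's lemma on vertical squeezes [Ro];
- implicitly, Kneser's theorem on maps of surfaces [Kn].

It also needs a Riemann–Hurwitz estimate and a separate argument for the exceptional manifolds of [BZ]. We know of no other proof, and the recent paper [BKN] follows the same method for a related statement.

The proof below uses none of these results. Degree zero forces the Euler number to vanish in every case where an exact rank is needed. When the Euler number vanishes, the rank is the dimension of a vector space. That one observation, applied to $M'$, replaces the simple loop theorem and the Riemann–Hurwitz estimate. Applied to $M$, it replaces both rank theorems.

The ingredients have precedents, although we prove each in full. Lemma 2.2 combines the deformation to a fiber preserving map [Ro, Proposition 2.4] with the naturality of the Euler number [NR]. The formula in Lemma 2.3(1) is a special case of [BZ], and the vector space used to prove it is a familiar space of twisted cocycles; see [ACM, §2]. Lemma 2.4 is a transversality argument in the tradition of Kneser; compare [G, §3] and [Ry]. From [RWZ] we keep the final idea of charging two singular fibers to each cyclic subgroup that survives in the target.

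## Section 2. Degree and rank for aspherical Seifert manifolds.

**Theorem 2.1.** *Let $f:M\to M'$ be a $\pi_1$-surjective map between closed orientable aspherical Seifert manifolds with orientable base orbifolds. If $\deg f=0$, then $\operatorname{rank}M'<\operatorname{rank}M$. In particular, if the ranks agree, then $\deg f\neq0$.*

We first fix notation. Let $\Sigma_g$ be the closed oriented surface of genus $g$. Write
$$M=(F\times S^1)\cup V_1\cup\dots\cup V_N,$$
where $F$ is $\Sigma_g$ with $N\ge1$ holes and the $V_j$ are solid tori. Then
$$\pi_1(M)=\Big\langle a_i,b_i,x_j,h\ \Big|\ h\text{ central},\ \ x_j^{\alpha_j}h^{\beta_j}=1,\ \ \prod_{i=1}^g[a_i,b_i]\,x_1\cdots x_N=1\Big\rangle .$$
Here $h$ is the regular fiber, $x_j$ runs around the $j$-th hole, and $x_j^{\alpha_j}h^{\beta_j}$ is the meridian of $V_j$, with $\alpha_j\ge1$ prime to $\beta_j$. The Euler number is $e=-\sum\beta_j/\alpha_j$. Pairs $(\alpha_j,\beta_j)=(1,0)$ may be added freely, by drilling out regular fibers.

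Call a hole *singular* if $\alpha_j>1$. Let $m$ be the number of singular holes, let $r$ be the rank of $M$, and put $\Gamma=\pi_1(M)/\langle h\rangle$. Abelianizing shows that $r\ge2g$. Primes denote the same objects for $M'$.

We use three standard consequences of asphericity; see [Sc, §§2–3].

(a) $\pi_1(M)$ is torsion free and $h\ne1$. Hence each $\pi_1(V_j)\cong\mathbb Z$ injects, with image $\langle x_j,h\rangle$.

(b) $\Gamma$ is a cocompact discrete group of orientation preserving isometries of $\mathbb E^2$ or $\mathbb H^2$. It is not cyclic, and each of its elements of finite order is conjugate to a power of some $x_j$.

(c) The center of $\pi_1(M)$ is $\langle h\rangle$, unless $M=T^3$.

Since $f_*$ is onto, $f_*(h)$ is central. By (c),
$$f_*(h)=h'^{\,n}\quad\text{for some } n\in\mathbb Z,$$
where for $M'=T^3$ we choose the product fibration so as to make this true.

The proof uses three lemmas.

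**Lemma 2.2.** *After adding pairs $(1,0)$ to $M$, there is a map $u:(F,\partial F)\to(F',\partial F')$ which induces the same homomorphism $\Gamma\to\Gamma'$ as $f$, and whose degree $d$ satisfies*
$$\deg f=nd,\qquad ne=de'.$$

*Proof.* Lift $f_*(a_i),f_*(b_i),f_*(x_j)$ to elements $A_i,B_i,X_j$ of $\pi_1(F'\times S^1)$. The image of $x_j$ in $\Gamma'$ has finite order, so by (b) we can take $X_j$ conjugate into the group of a boundary torus. The product $\prod[A_i,B_i]X_1\cdots X_N$ dies in $\pi_1(M')$. We can therefore make it trivial by appending further factors $X_j$, each conjugate to a meridian or its inverse. Add a pair $(1,0)$ to $M$ for each new factor.

We now have a homomorphism $\pi_1(F)\to\pi_1(F'\times S^1)$. It is induced by a map $(u,v):F\to F'\times S^1$ taking boundary to boundary. Consider
$$F\times S^1\to F'\times S^1,\qquad (z,t)\mapsto(u(z),\,v(z)t^n).$$
This map has degree $nd$, and it sends each $\partial V_j$ into some $\partial V'_i$. The image of the meridian of $V_j$ is trivial in $M'$, hence trivial in $V'_i$ by (a). So the map extends over $V_j$ with values in $V_i'$. The resulting map $M\to M'$ induces $f_*$, and is homotopic to $f$ by asphericity. Thus $\deg f=nd$.

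Let $d_j$ and $c_j$ be the degrees of $u$ and $v$ on the $j$-th boundary circle. The meridian of $V_j$ maps to $x_i'^{\,\alpha_jd_j}h'^{\,\alpha_jc_j+n\beta_j}$, and this is a power of $x_i'^{\,\alpha'_i}h'^{\,\beta'_i}$ in $\pi_1(\partial V_i')$. Hence
$$c_j+n\beta_j/\alpha_j=d_j\beta_i'/\alpha_i' .$$
We have $\sum c_j=0$, since $v$ is defined on all of $F$. The $d_j$ over any one circle of $\partial F'$ add up to $d$. Summing over $j$ gives $ne=de'$. $\square$

**Lemma 2.3.** *Suppose $e=0$.*

(1) *If $m>0$, then $r=2g+m-1$.*

(2) *If $\pi_1(M)$ is a quotient of $\pi_1(\Sigma_l)$, then $r<2l$.*

*Proof.* If $m=0$, then $M=\Sigma_g\times S^1$, and $r=2g+1$ is its first Betti number. In (2) this odd number is at most $2l$, hence less than $2l$.

Let $m>0$. Multiplying the $x_j$ by powers of $h$, we can discard the non-singular holes, so that $N=m$. Since $e=0$, we have $m\ge2$. The group is generated by the $a_i,b_i$ and the cyclic groups $\langle x_j,h\rangle$ with $j<m$. So $r\le2g+m-1$.

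The number $\zeta_j=\exp(2\pi\sqrt{-1}\,\beta_j/\alpha_j)$ has order $\alpha_j>1$, and $\zeta_1\cdots\zeta_m=1$ because $e=0$. Assign affine maps of $\mathbb C$ to the generators: the identity to $h$, arbitrary translations to $a_i$ and $b_i$, and a rotation $z\mapsto\zeta_jz+t_j$ to $x_j$. There are $2g+m$ free constants. All relations except the last hold automatically, and the last is one homogeneous linear equation. Its solutions form a vector space $W$ with $\dim W\ge2g+m-1$.

Each solution makes $w\in\pi_1(M)$ act by $z\mapsto\chi(w)z+t(w)$. Here $\chi$ is a fixed non-trivial character, and $t(w)$ depends linearly on the solution. A solution is determined by the values of $t$ on any generating set, so $\dim W\le r$. Therefore
$$r=\dim W=2g+m-1 .$$

In (2) there are generators $A_1,B_1,\dots,A_l,B_l$ with $\prod[A_i,B_i]=1$. Every solution then satisfies
$$\sum_i\big((\chi(A_i)-1)\,t(B_i)-(\chi(B_i)-1)\,t(A_i)\big)=0 .$$
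Since $\chi\ne1$, this is a non-trivial equation in the $2l$ values $t(A_i),t(B_i)$. Hence $r=\dim W<2l$. $\square$

Given a map $u:(F,\partial F)\to(F',\partial F')$ of compact connected oriented surfaces, call a circle of $\partial F$ *positive*, *negative* or *null* according to the degree of $u$ on it.

**Lemma 2.4.** *If both positive and negative circles occur, then some embedded arc joining two different circles of $\partial F$ has image homotopic into $\partial F'$, relative to its endpoints.*

*Proof.* This is clear if $F'$ is a disc. Otherwise let $\mathcal A$ be a union of disjoint proper arcs cutting $F'$ into a polygon $\Delta$, whose sides come alternately from $\partial F'$ and from $\mathcal A$.

The statement is invariant under homotopies of maps of pairs. So we may assume that $u$ is transverse to $\mathcal A$, that $u^{-1}(\partial F')=\partial F$, and that each circle of $\partial F$ either covers a circle of $\partial F'$ or maps to a point off $\mathcal A$. Subject to this, let $L=u^{-1}(\mathcal A)$ have as few closed components as possible.

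The oriented boundary of a surface crosses a proper arc in opposite directions at its two ends. Apply this to an arc of $L$ and to the arc of $\mathcal A$ containing its image. If the arc of $L$ joins circles of opposite signs, its two ends have the same image, and it is the arc we want. We may therefore assume that every arc of $L$ joins circles of the same sign. Its image then runs from one end of an arc of $\mathcal A$ to the other.

Let $Y$ be the union of the positive circles and the arcs of $L$ that meet them. Let $Z$ be the union of the negative circles and the rest of $L$. These sets are disjoint and non-empty. Cut $F$ along $L$. Since $F$ is connected, some piece $R$ has one boundary component $C_Y$ coming from $Y$ and another, $C_Z$, coming from $Z$. The map $u$ induces $(R,\partial R)\to(\Delta,\partial\Delta)$.

The circle $C_Y$ consists alternately of segments of positive circles and arcs of $L$. Their images traverse the sides of $\Delta$ one after another, so $C_Y$ maps onto $\partial\Delta$. Hence every point of $C_Z$ is joined to $C_Y$ by a properly embedded arc $\delta\subset R$ whose image is a loop in the disc $\Delta$.

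Suppose $C_Z$ is a closed component of $L$. Then this loop is based in the interior of a side coming from $\mathcal A$, and a homotopy supported near $\delta$ pushes it across that side. This changes $L$ by a band sum along $\delta$, which absorbs $C_Z$ into an arc, contrary to minimality.

So $C_Z$ contains a segment of a negative circle. Start $\delta$ in the interior of that segment. It then ends on a positive circle, and its image is a null-homotopic loop. $\square$

*Proof of Theorem 2.1.* Take $u$ and $d$ from Lemma 2.2, so that $nd=0$ and $ne=de'$. Since $\pi_1(M')$ is torsion free, the relations $x_j^{\alpha_j}h^{\beta_j}=1$ give:

$(*)$ If $n=0$, then $f_*$ kills $h$ and every $x_j$.

**Step (1).** *The case $d\ne0$.*

Here $n=0$, and so $e'=0$. By $(*)$, $\pi_1(M')$ is a quotient of $\pi_1(\Sigma_g)$. Lemma 2.3(2), applied to $M'$, gives $r'<2g\le r$.

From now on $d=0$.

**Step (2).** *There is an integer $k\ge 0$ such that*
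$$m\ge2k,\qquad g+k\ge2,\qquad r'\le g+\max(k,1).$$

If some circle of $\partial F$ is not null, then both signs occur, because $d=0$. Take the arc given by Lemma 2.4. A regular neighborhood of this arc and the two circles it joins is a pair of pants. After a homotopy fixed on $\partial F$, the map $u$ sends this pair of pants into $\partial F'$. Deleting it merges two holes into one, and changes neither the genus nor the degree.

Repeat until all boundary circles are null. We are left with a surface $F_0\subset F$ whose holes are discs $D_s\subset\Sigma_g$, and $u$ maps each $F\cap D_s$ into one circle of $\partial F'$. The group $\pi_1(F)$ maps onto $\Gamma'$. It is generated by $\pi_1(F_0)$ and the groups $\pi_1(F\cap D_s)$, joined to a base point by paths in $F_0$. We examine their images.

Since the circles of $\partial F_0$ are null, $u|F_0$ extends over $\Sigma_g$. So the free group $K=u_*\pi_1(F_0)\subset\pi_1(F')$ is a quotient of $\pi_1(\Sigma_g)$. Its rank is at most $g$, because $H^1(K;\mathbb Q)$ injects into $H^1(\Sigma_g;\mathbb Q)$ as a subspace on which the cup product vanishes.

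The image of $\pi_1(F\cap D_s)$ in $\Gamma'$ lies in a conjugate of some $\langle x_i'\rangle$. Both $\partial D_s$ and the loops around non-singular holes die in $\Gamma'$. So this image is trivial unless $D_s$ contains at least two singular holes. Let $k$ be the number of discs for which it is non-trivial. Then $m\ge2k$.

Thus $\Gamma'$ is generated by $g$ elements together with $k$ conjugates of the $x_i'$. It is not cyclic, so $g+k\ge2$. By (a), the preimage in $\pi_1(M')$ of a conjugate of $\langle x_i'\rangle$ is cyclic and contains $h'$. Hence $r'\le g+k$ if $k>0$, and $r'\le g+1$ if $k=0$.

**Step (3).** *We compare with $r$.*

If $k=0$, then $g\ge2$ and $r'\le g+1<2g\le r$.

If $k>0$, then some $x_j$ has non-trivial image, so $n\ne0$ by $(*)$. From $ne=de'=0$ we get $e=0$, and Lemma 2.3(1) gives
$$r=2g+m-1\ge2(g+k)-1>g+k\ge r'. \qquad\square$$

**Remark 2.5.** If $g=0$ and $e\ne0$, Lemma 2.2 alone shows that every $\pi_1$-surjective map $M\to M'$ has non-zero degree, whatever the ranks. Indeed $n\ne0$ by $(*)$, and then $de'=ne\ne0$. Over the base $S^2(2,3,3,3,3)$ one always has $e\neq0$. This recovers [BKN, Proposition 6.1] once the target is known to be Seifert fibered over an orientable base, which is [BKN, Lemma 6.2].
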